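# Full-Rate Finite Feedback Space-Time Schemes: The Exact Feedback and Duration Needed to Reach the Outage Limit

Claude

*Autonomous unpublished manuscript*

*Abstract*—A finite feedback scheme (FFS) for the quasi-static $N_t\times N_r$ Rayleigh channel uses an $N$-ary feedback index to select one of $N$ space-time block codes of duration $T$. Natarajan and Rajan showed that full diversity requires $NT\ge N_t$, and constructed full-rate linear schemes with $NT=N_t$. Full diversity concerns one constellation at a time. This paper determines how much feedback is needed to stay close to the outage limit at all rates. For $T<N_t$, we prove that a full-rate linear FFS whose error probability is within a constant factor of the outage probability, at every QAM size and every SNR, exists if and only if $NT\ge N_t+N_r$. When this condition holds, almost every choice of weight matrices works, and both feedback and decoding can be done by lattice reduction. In particular, it suffices to send uncoded QAM in a single channel use through one of $N_t+N_r$ fixed precoders. When the condition fails, every choice of weight matrices and feedback function has an SNR gap to outage that grows without bound with the constellation. This converse rests on Ratner's theorem and reduction theory. We also show that almost every scheme attains the optimal diversity-multiplexing tradeoff exactly when $NT\ge N_t+N_r-1$, and that even with arbitrary codebooks the feedback needed for this tradeoff is unbounded in $N_r$.

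## I. INTRODUCTION

Consider a link with $N_t$ transmit antennas, $N_r$ receive antennas and quasi-static Rayleigh fading. The receiver knows the channel and reports one of $N$ indices without error or delay. The index tells the transmitter which of $N$ space-time block codes (STBCs) of duration $T$ to use. Following Natarajan and Rajan [1], we call this arrangement a *finite feedback scheme (FFS)*. Antenna selection, limited feedback precoding [2] and code diversity [3] are examples. It was shown in [1] that feedback can stand in for time: full diversity requires $NT\ge N_t$, and full-rate linear schemes with $NT=N_t$, called *FT-optimal*, achieve it.

Without feedback, the theory goes well beyond full diversity. Zheng and Tse [4] found the optimal diversity-multiplexing tradeoff (DMT). Random codes [4] and lattice codes [5] attain it for $T\ge N_t+N_r-1$, and codes with non-vanishing determinant attain it for $T=N_t$ [6], [7]. The DMT with quantized feedback has been studied mainly for power and rate control with sufficiently long codes [8]. For $T<N_t$, feedback must do part of the work of the space-time code. The guarantees of [1] in this range hold for each constellation separately, and leave open what happens as the constellation grows. We call a scheme *outage-optimal* if its error probability is at most a constant times the outage probability, uniformly in the constellation size and the SNR. The contributions of this paper are as follows.

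- We prove that, for $T<N_t$, outage-optimal full-rate linear FFSs exist if and only if $NT\ge N_t+N_r$ (Theorem 1, Section II).
- The converse holds for every choice of weight matrices and every feedback function (Theorem 3, Section III). An FFS fails when all its $N$ lattices have short vectors at the receiver, so a designer would like these $N$ events to exclude one another. We show that for large constellations they are, up to a constant, at least as likely to occur together as they are for independent random lattices (Theorem 2).
- At or above the threshold, almost every scheme is outage-optimal with a receiver based on the LLL algorithm (Theorem 4, Section IV). For these schemes this also answers the question in [1] about feedback functions of low complexity.
- Almost every scheme attains the whole optimal DMT if and only if $NT\ge N_t+N_r-1$ (Theorem 5, Section V-A). We know of no earlier scheme that attains it with $T<\min\{N_t,N_r\}$ and a fixed number of feedback bits.
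- For arbitrary codebooks, we give a lower bound on the feedback needed for the optimal DMT that tends to infinity with $N_r$ (Theorem 6, Section V-B).

The work closest to our achievability result is that of Domanovitz and Erez [9], who bound the probability that one random unitary precoder loses a given number of bits. Our receiver is the regularized lattice-reduction receiver of [5], [10]. The use of Ratner's theorem to study rotational averages of lattices follows Eskin, Margulis and Mozes [11]. The use of mixing to pass from random lattices to fixed ones follows Kleinbock and Margulis [12]. The proof of Theorem 6 adapts a pigeonhole argument used for multiuser codes in [13].

*Notation:* The Frobenius norm is $\|\cdot\|$, the conjugate transpose is $(\cdot)^H$, and logarithms are to base 2. We put
$$\nu=N_t+N_r-1,\qquad q=\min\{N_t,N_r\},\qquad K=N_tT,\qquad D=2K.$$
The length of a shortest non-zero vector of a lattice $\Lambda$ is $\ell(\Lambda)$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $N_t,N_r,N,T$ and the weight matrices, but not on the rate or the SNR. We write $f\asymp g$ for $cg\le f\le Cg$, and $f\doteq\rho^b$ for $\log f/\log\rho\to b$. Throughout, $1\le T<N_t$.

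## II. OUTAGE-OPTIMALITY AND THE MAIN THEOREM

### A. System Model

The channel is $Y=\sqrt\rho\,XH+W$, where $X$ is $T\times N_t$ and $H$ is $N_t\times N_r$. All entries of $H$ and $W$ are independent $\mathcal{CN}(0,1)$ variables.

*Definition 1:* An FFS of rate $R$ bits per channel use consists of a feedback function $\mathsf f:\mathbb C^{N_t\times N_r}\to\{1,\dots,N\}$ and codebooks $\mathcal C_1,\dots,\mathcal C_N\subset\mathbb C^{T\times N_t}$. Each codebook has $2^{RT}$ codewords, and the average of $\|X\|^2$ over it is at most $T$. A uniformly chosen codeword of $\mathcal C_{\mathsf f(H)}$ is sent. The probability of codeword error is $P_e$.

The feedback function may depend on $R$ and $\rho$.

*Definition 2:* A *full-rate linear FFS* is specified by $N$ bases $A_{n,1},\dots,A_{n,D}$, $n=1,\dots,N$, of the real vector space $\mathbb C^{T\times N_t}$. These are its *weight matrices*. For each integer $M\ge2$ its codebooks are
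$$\mathcal C_n=\Big\{\gamma_n\sum_{k=1}^D z_kA_{n,k}\ \Big|\ z_k\in\{-\tfrac{M-1}2,-\tfrac{M-3}2,\dots,\tfrac{M-1}2\}\Big\},$$
where $\gamma_n>0$ makes the average energy equal to $T$. The scheme is *complex-linear* if each basis consists of $K$ matrices and their multiples by $\sqrt{-1}$.

Thus $R=2N_t\log M$, $\gamma_n\asymp1/M$, and every codeword has norm at most $C$. We write $\Lambda_n$ for the lattice generated by the $n$th basis. A complex-linear scheme is a point of $\mathrm{GL}_K(\mathbb C)^N$, and "almost every" refers to Lebesgue measure on this set.

*Example 1:* A complex-linear scheme with $T=1$ is precoded spatial multiplexing. A vector of $N_t$ symbols from $M^2$-QAM is multiplied by one of $N$ invertible matrices. All the schemes constructed in [1] are full-rate and complex-linear. ∎

Write $\rho HH^H=U\operatorname{diag}(x_1,\dots,x_q,0,\dots,0)U^H$ with $x_1\ge\dots\ge x_q$. We may take $U$ Haar distributed on $\mathrm{SU}(N_t)$ and independent of the eigenvalues. The eigenvalues have density [4]
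$$c\,\rho^{-N_tN_r}e^{-\sum_j x_j/\rho}\prod_jx_j^{|N_t-N_r|}\prod_{j<k}(x_j-x_k)^2. \tag{1}$$

In lower bounds on $P_e$ we may assume ML decoding. Call $X'\neq X$ a *close neighbour* of $X$ if it belongs to the same codebook and $\rho\|(X-X')H\|^2\le1$. For almost every $H$, a transmitted codeword with a close neighbour is decoded wrongly with probability at least $Q(1/\sqrt2)$, where $Q$ is the Gaussian tail function.

### B. The Outage Limit

Let
$$\mathcal I(H)=\log\det(I+\rho HH^H),\qquad P_{\rm out}(R)=\Pr\{\mathcal I(H)<R\}.$$
Replacing $\rho$ by $\rho/N_t$ changes $P_{\rm out}$ by a factor of at most $N_t^{N_tN_r}$, as one sees by comparing the densities of $H$ and $H/\sqrt{N_t}$. The choice between these conventions is therefore immaterial.

*Lemma 1:* For all $R,\rho>0$ and $t\ge0$,
$$P_{\rm out}(R+t)\le(1+t/R)^{N_tN_r}\,2^{\nu t}\,P_{\rm out}(R), \tag{2}$$
$$P_{\rm out}(R)\le C\,2^{\nu R}\rho^{-N_tN_r}. \tag{3}$$

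*Proof:* See Appendix A. ∎

*Lemma 2:* There is $C_0=C_0(N_t,T)\ge1$ with the following property. Let $0\prec S\preceq I$ be an $N_t\times N_t$ matrix with $\det S\ge C_02^{-R}$. In any codebook of rate $R$, at least a quarter of the codewords $X$ admit another codeword $X'$ with $\|(X-X')S^{-1/2}\|\le1$.

*Proof:* At least half of the codewords have norm at most $\sqrt{2T}$. Those among them with no such $X'$ are the centres of disjoint translates of $\{Z:\|ZS^{-1/2}\|\le\frac12\}$. These translates lie in the ball of radius $\sqrt{2T}+\frac12$. By comparing volumes, there are at most $(2\sqrt{2T}+1)^D(\det S)^{-T}$ of them. This is at most $2^{RT}/4$ for large $C_0$. ∎

*Proposition 1:* Every FFS with $R\ge1$ satisfies $P_e\ge cP_{\rm out}(R)$, where $c$ depends only on $N_t,N_r,T$.

*Proof:* Put $R_0=\log C_0$ and suppose $R\ge R_0+1$. When $\mathcal I(H)<R-R_0$, Lemma 2 with $S=(I+\rho HH^H)^{-1}$ gives close neighbours to a quarter of the codewords. Hence $P_e\ge cP_{\rm out}(R-R_0)$, and (2) applies.

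If $1\le R<R_0+1$, the codebooks have bounded size, so all codewords are bounded. The event $\mathcal I(H)<1$ implies $\rho\|H\|^2<1$, and then all received distances are bounded. Hence $P_e\ge cP_{\rm out}(1)$, and (2) applies again. ∎

*Definition 3:* A full-rate linear FFS is *outage-optimal* if, with suitable feedback functions and decoders, $P_e\le CP_{\rm out}(R)$ for all $M\ge2$ and $\rho>0$.

By Proposition 1, such a scheme is within a constant factor of the best scheme of the same duration, linear or not, with any amount of feedback. It has full diversity and the optimal DMT. Its SNR gap to outage at high SNR is bounded independently of the constellation.

*Theorem 1:* Let $1\le T<N_t$. An outage-optimal full-rate linear FFS exists if and only if
$$NT\ge N_t+N_r.$$

*Proof:* Necessity is Theorem 3 and sufficiency is Theorem 4. ∎

## III. A NECESSARY CONDITION FOR OUTAGE-OPTIMALITY

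The group $G=\mathrm{SL}_{N_t}(\mathbb C)$ acts on $\mathbb C^{T\times N_t}$ by right multiplication. Let $\mathcal A$ be the set of positive diagonal matrices in $G$, and put $a_\tau=\operatorname{diag}(\tau^{N_t-1},\tau^{-1},\dots,\tau^{-1})$. Both halves of Theorem 1 come down to estimating
$$\Phi(a,\varepsilon)=\Pr\{\ell(\Lambda_nUa)<\varepsilon\text{ for all }n=1,\dots,N\},$$
where $a\in\mathcal A$ and the probability is over a Haar distributed $U\in\mathrm{SU}(N_t)$.

### A. Preliminaries

We use two results on arithmetic groups. Fact 1 combines Ratner's orbit closure theorem [14] with results of Shah [15, Prop. 3.2], [16, Cor. 1.2].

*Fact 1:* Let $\mathbf J\subset\mathrm{SL}_d$ be a connected semisimple $\mathbb Q$-group, let $\Gamma=\mathbf J(\mathbb Z)$, and let $G$ be embedded in $\mathbf J(\mathbb R)$. Let $\mathbf L$ be the smallest $\mathbb Q$-subgroup containing $G$, and let $L$ be the identity component of $\mathbf L(\mathbb R)$. Then the radical of $\mathbf L$ is unipotent. The closure of $\Gamma G$ in $\Gamma\backslash\mathbf J(\mathbb R)$ is the orbit $\Gamma L$, which carries an $L$-invariant probability measure $\mu$. As $g\to\infty$ in $G$, the distribution of $\Gamma Ug$ converges weakly to $\mu$.

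Fact 2 is the reduction theory of Borel and Harish-Chandra [17, §§12–15].

*Fact 2:* Let $\mathbf L$ be a connected semisimple $\mathbb Q$-group, $\Gamma$ an arithmetic subgroup, and $L$ the identity component of $\mathbf L(\mathbb R)$. Let $\mathfrak a$ be the Lie algebra of a maximal $\mathbb Q$-split torus and $\mathfrak a^+$ its closed positive Weyl chamber. Let $\delta$ be the sum of the positive roots, counted with multiplicity. There are a Siegel set $\mathfrak S\subset\mathbf L(\mathbb R)$ and a finite set $F\subset\mathbf L(\mathbb Q)$ with the following properties.

1. $\mathbf L(\mathbb R)=\Gamma F\mathfrak S$, and the fibres of $\mathfrak S\to\Gamma\backslash\mathbf L(\mathbb R)$ have bounded size.
2. Each $h\in\mathfrak S$ can be written as $\exp(u(h))\,b(h)$, where $u(h)\in\mathfrak a^+$ and $b(h)$ lies in a fixed compact set.
3. The map $u$ carries Haar measure on $\mathfrak S$, and also on $\mathfrak S\cap L$, to a positive multiple of $e^{-\delta(u)}du$.

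### B. Short Vectors Occur Simultaneously

A random lattice in real dimension $D$ has a non-zero vector shorter than $\varepsilon$ with probability of order $\varepsilon^D$. For $N$ independent random lattices the joint probability is of order $\varepsilon^{DN}$. No algebraic relation among the lattices can improve on this.

*Theorem 2:* Let $T<N_t$. For any full-rank lattices $\Lambda_1,\dots,\Lambda_N\subset\mathbb C^{T\times N_t}$ there is $c>0$ such that
$$\liminf_{\tau\to\infty}\Phi(a_\tau,\varepsilon)\ge c\,\varepsilon^{DN}\qquad\text{for all }0<\varepsilon\le1.$$

*Proof:* See Appendix B. ∎

### C. The Necessary Condition

*Lemma 3:* For every full-rate linear FFS, every sufficiently small $\varepsilon_0>0$ and every feedback function,
$$P_e\ge c\,2^{\nu R}\rho^{-N_tN_r}\sum_y y^\nu\,\Phi\big(a_{My^{1/(2N_t)}},\ \varepsilon_0y^{-1/(2N_t)}\big), \tag{4}$$
where the sum is over $y\in\{1,2,4,\dots\}$ with $y2^R\le\rho$.

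*Proof:* Let $\mathcal E_y$ be the event that $y2^{R-1}<x_1\le y2^R$ and $x_j\le1$ for all $j\ge2$. These events are disjoint and independent of $U$. On $\mathcal E_y$ the exponential in (1) is at least $e^{-q}$, and $x_1-x_j\ge x_1/2$ for $j\geq2$. The power of $x_1$ in (1) is $|N_t-N_r|+2(q-1)=\nu-1$. Hence
$$\Pr(\mathcal E_y)\ge c\,\rho^{-N_tN_r}(y2^R)^\nu.$$

Put $\tau=My^{1/(2N_t)}$. Suppose that $\mathcal E_y$ occurs and that a non-zero $\Delta\in\Lambda_n$ satisfies $\|\Delta Ua_\tau\|<\varepsilon_0y^{-1/(2N_t)}$. Then $\|\Delta\|<\varepsilon_0M$, and the first column of $\Delta U$ has norm less than $\varepsilon_0M^{1-N_t}y^{-1/2}$. Since $2^R=M^{2N_t}$, it follows that
$$\rho\|\gamma_n\Delta H\|^2\le2\varepsilon_0^2\gamma_n^2M^2.$$
For small $\varepsilon_0$ this is at most 1, and the integer coordinates of $\Delta$ are at most $M/2$ in absolute value. At least a fraction $2^{-D}$ of the codewords $X\in\mathcal C_n$ then have $X+\gamma_n\Delta\in\mathcal C_n$ as a close neighbour.

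If such a $\Delta$ exists for every $n$, the conditional error probability is at least $2^{-D}Q(1/\sqrt2)$, whichever index is fed back. Summing over $y$ gives (4). ∎

*Theorem 3:* Let $T<N_t$ and $NT\le N_t+N_r-1$. Every full-rate linear FFS, with any feedback functions and decoders, satisfies
$$\lim_{M\to\infty}\ \liminf_{\rho\to\infty}\ \frac{P_e}{P_{\rm out}(R)}=\infty.$$

*Proof:* By (3) and (4), the inner limit is at least $c$ times the sum in (4), now taken over all $y\in\{1,2,4,\dots\}$. Let $M\to\infty$ and apply Theorem 2 to each term. Since $D/(2N_t)=T$, Fatou's lemma gives the lower bound
$$c\sum_{y\in\{1,2,4,\dots\}}y^{\nu-NT}=\infty.\qquad∎$$

At a fixed rate, $P_{\rm out}$ is asymptotic to a constant times $\rho^{-N_tN_r}$. So Theorem 3 says that the high-SNR gap to outage, in decibels, tends to infinity with the constellation size.

*Corollary 1:* No FT-optimal full-rate linear FFS with $T<N_t$ is outage-optimal, for any number of receive antennas.

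*Proof:* Such a scheme has $NT=N_t\le\nu$. ∎

## IV. NEW OUTAGE-OPTIMAL FINITE FEEDBACK SCHEMES

### A. Preliminaries

Identify $\mathbb C^{T\times N_t}$ with $\mathbb C^K$, so that $G\subset\mathrm{SL}_K(\mathbb C)$. Let $\mathcal X$ be the space of lattices $\mathbb Z[i]^Kg$, $g\in\mathrm{SL}_K(\mathbb C)$, with its invariant probability measure. Put $p(\varepsilon)=\Pr\{\ell(\Lambda)<\varepsilon\}$ for a random $\Lambda\in\mathcal X$.

The first part of the next fact follows from the mean value theorem of Siegel and Weil [18]. The second is the decay of spherical matrix coefficients; see [12, Sec. 3].

*Fact 3:* We have $p(\varepsilon)\le C\varepsilon^D$. Moreover, there is $\kappa\in(0,1]$ such that, for every real $\mathrm{SU}(K)$-invariant $\varphi\in L^2(\mathcal X)$ and every $g\in\mathrm{SL}_K(\mathbb C)$,
$$\big|\mathsf E[\varphi(\Lambda)\varphi(\Lambda g)]-(\mathsf E\varphi)^2\big|\le C\|g\|^{-\kappa}\,\mathsf E[\varphi^2].$$

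Each lattice of a complex-linear scheme is a complex multiple of a member of $\mathcal X$. This multiplication rescales all the lengths $\ell(\Lambda_nUa)$ by a fixed factor. Null sets in $\mathcal X^N$ correspond to null sets of schemes.

*Lemma 4:* (a) For independent random $\Lambda_1,\dots,\Lambda_N\in\mathcal X$,
$$\mathsf E\,\Phi(a,\varepsilon)=p(\varepsilon)^N,\qquad \operatorname{Var}\Phi(a,\varepsilon)\le C\,p(\varepsilon)^N(a_{\min}/a_{\max})^\kappa,$$
where $a_{\min}$ and $a_{\max}$ are the extreme diagonal entries of $a$.

(b) For almost every complex-linear scheme and every $0<s<NT$, there is $C_s$ such that
$$\Phi(a,\varepsilon)\le C_s\,\varepsilon^{2N_ts}\qquad\text{for all }a\in\mathcal A,\ \varepsilon>0.$$

*Proof:* See Appendix C. ∎

### B. The Schemes

The weight matrices are drawn once, from any probability density, and are then used at all rates and SNRs. The receiver works as follows.

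*1) Feedback:* Put $B=(I+\rho HH^H)^{1/2}$. For each $n$, compute an LLL-reduced basis of the $D$-dimensional real lattice $\Lambda_nB$. Let $m_n$ be the least length of its Gram–Schmidt vectors. Feed back an index that maximizes $m_n$. By [19],
$$m_n\ge2^{-(D-1)/2}\,\ell(\Lambda_nB). \tag{5}$$

*2) Decoding:* Compute
$$\sqrt\rho\,YH^HB^{-1}=XB+Z,\qquad Z=(\sqrt\rho\,WH^H-X)B^{-1}. \tag{6}$$
If index $n$ was fed back, $XB$ lies in a known translate of $\gamma_n\Lambda_nB$. Apply the nearest-plane algorithm [20] with the reduced basis. It recovers $X$ whenever $\|Z\|<\gamma_nm_n/2$.

The number of arithmetic operations in each reduction is polynomial in $D$ and in the logarithm of the condition number of the basis [10]. Neither this number nor the feedback function depends on $M$.

*Theorem 4:* For almost every complex-linear full-rate FFS with this receiver, and every $0<s<NT$,
$$P_e\le C_s\,\mathsf E\min\{1,\,2^{-s(\mathcal I(H)-R)}\}\qquad\text{for all }M\ge2,\ \rho>0. \tag{7}$$
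If $NT\ge N_t+N_r$, almost every such scheme is outage-optimal.

*Proof:* Both $B^{-1}$ and $\sqrt\rho H^HB^{-1}$ have operator norm at most 1. Hence $\|Z\|\le\|W\|+C$. By (5) and the feedback rule, an error implies
$$\ell(\Lambda_nB)<CM(1+\|W\|)\qquad\text{for every }n.$$
Write $B=2^{\mathcal I(H)/(2N_t)}\,UaU^H$, where $a\in\mathcal A$ is determined by the eigenvalues. Since $M=2^{R/(2N_t)}$, an error implies
$$\ell(\Lambda_nUa)<C(1+\|W\|)\,2^{-(\mathcal I(H)-R)/(2N_t)}\qquad\text{for every }n.$$
Condition on $W$ and the eigenvalues. By Lemma 4(b), this event has probability at most
$$C_s(1+\|W\|)^{2N_ts}\min\{1,2^{-s(\mathcal I(H)-R)}\}.$$
Averaging gives (7).

Now let $NT\ge\nu+1$ and take $s=\nu+\frac12$. Since $R\ge1$, inequality (2) bounds the expectation in (7) by
$$P_{\rm out}(R)+\sum_{t=0}^\infty2^{-st}P_{\rm out}(R+t+1)\le P_{\rm out}(R)\Big(1+2^\nu\sum_{t=0}^\infty(t+2)^{N_tN_r}2^{-t/2}\Big).$$
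The last series converges. ∎

*Example 2:* For a $4\times4$ channel and $T=1$, two feedback bits give full rate and full diversity [1]. Outage-optimality at full rate needs exactly three bits. No set of seven precoders achieves it, and almost every set of eight does. ∎

## V. THE DIVERSITY-MULTIPLEXING TRADEOFF

For a family of schemes with $R/\log\rho\to r$, let $d(r)=\liminf_{\rho\to\infty}(-\log P_e/\log\rho)$. For a linear FFS we take $M=\max\{2,\lfloor\rho^{r/(2N_t)}\rfloor\}$.

Let $d^*$ be the piecewise linear function through the points $(k,(N_t-k)(N_r-k))$, $k=0,\dots,q$. By [4], $P_{\rm out}\doteq\rho^{-d^*(r)}$. So Proposition 1 gives $d(r)\le d^*(r)$ for any amount of feedback. On $[0,1]$ we have $d^*(r)=N_tN_r-\nu r$, and no segment of $d^*$ is steeper than this one.

### A. Full-Rate Linear Schemes

*Theorem 5:* Almost every complex-linear full-rate FFS, with the receiver of Section IV-B, satisfies
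$$d(r)\ge\min_{r\le r'\le q}\{d^*(r')+NT(r'-r)\},\qquad0\le r\le q. \tag{8}$$
In particular, $d=d^*$ if $NT\ge N_t+N_r-1$. If $NT<N_t+N_r-1$, almost every such scheme has $d(r)<d^*(r)$ for all $0<r<1$, with any feedback function and decoder.

*Proof:* In (7), split the range $[r,q]$ of $\mathcal I(H)/\log\rho$ into short intervals and use the outage exponent on each. The two outer ranges contribute exponents $d^*(r)$ and $s(q-r)$. Letting the mesh tend to zero and $s\uparrow NT$ gives (8). If $NT\ge\nu$, the minimum is attained at $r'=r$.

For the last claim we use $p(\varepsilon)\ge c\varepsilon^D$ for $\varepsilon\le1$. This is Lemma 5 of Appendix B with $N=1$ and $\mathbf L(\mathbb R)=\mathrm{SL}_K(\mathbb C)$.

Fix rational numbers $0<\theta\le\kappa/(NT)$ and $0<\varepsilon_0\le1$. For $M=2^j$ put $y=2^{\lfloor\theta j\rfloor}$, and let $\Phi_j$ be the corresponding value of $\Phi$ in (4). For random lattices in $\mathcal X$, its mean is at least $cy^{-NT}\ge cM^{-\kappa}$. The diagonal matrix in $\Phi_j$ has $a_{\min}/a_{\max}\le M^{-N_t}$. By Lemma 4(a) and Chebyshev's inequality,
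$$\Pr\{\Phi_j<\tfrac12\mathsf E\Phi_j\}\le CM^{-(N_t-1)\kappa}.$$
This is summable in $j$. Hence, almost surely and for all rational $\theta,\varepsilon_0$ as above, $\Phi_j\ge cy^{-NT}$ for large $j$.

Given $r\in(0,1)$, take $\rho=M^{2N_t/r}$ and choose $\theta\le2N_t(1/r-1)$, so that $y2^R\le\rho$. Then (4) gives $P_e\ge c\rho^{-d^*(r)}y^{\nu-NT}$. Therefore
$$d(r)\le d^*(r)-\frac{(\nu-NT)\theta r}{2N_t}<d^*(r).\qquad∎$$

The right side of (8) is the random coding bound of [4] for block length $NT$. Here it is achieved in only $T$ channel uses.

### B. Arbitrary Codebooks

The dependence on $N_r$ in Theorems 1 and 5 does not come from linearity. In the next theorem the codebooks are arbitrary and may change with $\rho$ and $r$.

*Theorem 6:* Let $T<N_t$. Suppose that, for every sufficiently small $r>0$, some family of FFSs with parameters $N,T$ attains $d^*(r)$. Then $NT\ge N_t$ and
$$N_r\le(N_t-1)\sum_{j=1}^{N-1}\Big(\frac{N_t}{N_t-T}\Big)^j. \tag{9}$$

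*Proof:* See Appendix D. ∎

For fixed $N_t$ and $T$, the necessary $N$ therefore tends to infinity with $N_r$. When $N_r\le N_t$, we have $\lceil(N_t+N_r)/T\rceil\le2\lceil N_t/T\rceil$. In that case the schemes of Section IV need at most one more feedback bit than any DMT-optimal scheme of the same duration.

## VI. CONCLUSION

For full-rate linear schemes with $T<N_t$, the threshold on the product $NT$ depends on what is required. It is $N_t$ for full diversity [1]. It is $N_t+N_r-1$ for a generic scheme to attain the optimal DMT. It is $N_t+N_r$ for any scheme to stay within a constant factor of the outage probability. The following questions remain open.

- Theorem 4 holds for almost every choice of weight matrices but names none. Is there an explicit algebraic choice?
- Can an exceptional full-rate linear scheme attain the optimal DMT with $NT<N_t+N_r-1$? Theorem 3 shows that its gap to outage is unbounded, but gives no rate of growth.
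- What is the threshold for codebooks that are not full-rate linear? It can be smaller when $N_r=1$, since antenna selection is then within a constant factor of outage with $NT=N_t$. For $N_r\ge2$, a gap remains between Theorems 5 and 6.

## APPENDIX A
## PROOF OF LEMMA 1

Put $\theta=R/(R+t)$ and $\phi(x)=(1+x)^\theta-1$. Applying $\phi$ to every eigenvalue preserves their order and maps $\{\mathcal I<R+t\}$ injectively into $\{\mathcal I<R\}$. The function $\phi$ is increasing and concave, with $\phi(0)=0$ and $\phi(x)\le x$. Hence
$$\phi(x_j)\ge\phi'(x_j)x_j,\qquad\phi(x_j)-\phi(x_k)\ge\phi'(x_j)(x_j-x_k)\quad(j<k),$$
and the exponential factor in (1) does not decrease under the map. Including the Jacobian $\prod_j\phi'(x_j)$, the map multiplies the probability element by at least
$$\prod_{j=1}^q\phi'(x_j)^{N_t+N_r-2j+1}.$$
The exponents here are positive, are at most $\nu$, and sum to $N_tN_r$. Since $\phi'(x)=\theta(1+x)^{\theta-1}$, on $\{\mathcal I<R+t\}$ this product is at least
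$$\theta^{N_tN_r}2^{-(1-\theta)\nu(R+t)}=\theta^{N_tN_r}2^{-\nu t}.$$
This proves (2).

For (3), bound the density (1) by $C\rho^{-N_tN_r}\prod_jx_j^{\nu+1-2j}$. Outage implies $x_1<2^R\prod_{j\ge2}(1+x_j)^{-1}$. Integrating over $x_1$ gives
$$P_{\rm out}(R)\le C\rho^{-N_tN_r}2^{\nu R}\prod_{j=2}^q\int_0^\infty\frac{x^{\nu+1-2j}}{(1+x)^\nu}\,dx,$$
and each integral converges. ∎

## APPENDIX B
## PROOF OF THEOREM 2

We first prove the estimate for invariant measures on orbits of semisimple groups.

*Lemma 5:* For $n=1,\dots,N$, let $V_n=\mathbb C^{T_n\times N_t}$ with $1\le T_n\le T<N_t$, and let $\Lambda_n\subset V_n$ be a full-rank lattice. Regard $V_n$ as a real vector space with the rational structure given by $\Lambda_n$. Let $\mathbf L\subset\prod_n\mathrm{SL}(V_n)$ be a connected semisimple $\mathbb Q$-group whose real points contain the diagonal copy of $G$. Let $L$ be the identity component of $\mathbf L(\mathbb R)$, and let $\Gamma\subset\mathbf L(\mathbb Q)$ be the stabilizer of $(\Lambda_1,\dots,\Lambda_N)$. Then the $L$-invariant probability measure $\mu$ on $\Gamma\backslash\Gamma L$ satisfies
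$$\mu\{h:\ell(\Lambda_nh)<\varepsilon\text{ for all }n\}\ge c\,\varepsilon^{DN},\qquad0<\varepsilon\le1.$$

*Proof:* Put $D_n=2N_tT_n\le D$.

*Step 1: A divergent moment.* We claim that, for every $n$,
$$\int\ell(\Lambda_nh)^{-D_n}\,d\mu(h)=\infty. \tag{10}$$
Let $\mathcal O\subset V_n$ be the set of matrices of rank $T_n$. Define a measure on $\mathcal O$ by
$$\lambda(E)=\int\#(\Lambda_nh\cap E)\,d\mu(h).$$
It is $G$-invariant. It is non-zero, because a full-rank lattice is Zariski dense and so meets $\mathcal O$.

By packing, a lattice with minimum length $\ell$ has at most $(3\varepsilon/\ell)^{D_n}\mathbf 1\{\ell<\varepsilon\}$ non-zero points of norm less than $\varepsilon$. Suppose that the integral in (10) is finite. Then $\lambda$ is finite on bounded sets, and dominated convergence gives
$$\lambda\{X\in\mathcal O:\|X\|<\varepsilon\}=o(\varepsilon^{D_n})\qquad(\varepsilon\to0).$$
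However, $G$ acts transitively on $\mathcal O$ because $T_n<N_t$, and it preserves Lebesgue measure. An invariant Radon measure on a homogeneous space is unique up to a scalar. So $\lambda$ is a positive multiple of Lebesgue measure, which is a contradiction.

*Step 2: Lengths on a Siegel set.* Use the notation of Fact 2. Put
$$\psi_n(u)=\max_\chi\,(-\chi(u)),$$
where $\chi$ runs over the weights of $\mathfrak a$ on $V_n$. The weight spaces are rational. Hence, for $f\in\mathbf L(\mathbb Q)$, the lattice $\Lambda_nf$ is commensurable with a direct sum of lattices in the weight spaces. It follows that $\ell(\Lambda_nf\exp u)\asymp e^{-\psi_n(u)}$ uniformly in $u$. By property 2,
$$\ell(\Lambda_nfh)\asymp e^{-\psi_n(u(h))}\qquad(f\in F\cup\{1\},\ h\in\mathfrak S). \tag{11}$$

We also have
$$\psi_n(u+u')\ge\psi_n(u)\qquad(u,u'\in\mathfrak a^+). \tag{12}$$
Indeed, the set of functionals $-\chi$ is invariant under the Weyl group. So the maximum at $u\in\mathfrak a^+$ is attained by a dominant functional. Since $\mathbf L$ is semisimple, a dominant functional is non-negative on $\mathfrak a^+$, and (12) follows.

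*Step 3: One direction for each lattice.* By (10), (11) and properties 1 and 3,
$$\int_{\mathfrak a^+}e^{D_n\psi_n(u)-\delta(u)}\,du=\infty.$$
In particular $\mathfrak a\ne0$. The exponent is continuous and positively homogeneous. If it were negative on $\mathfrak a^+\setminus\{0\}$, the integral would converge. So some non-zero $u_n\in\mathfrak a^+$ satisfies $D_n\psi_n(u_n)\ge\delta(u_n)$. Since $\delta$ is positive on $\mathfrak a^+\setminus\{0\}$, we may rescale $u_n$ so that
$$\psi_n(u_n)=1,\qquad\delta(u_n)\le D.$$

*Step 4: Adding the directions.* Put $u_*=u_1+\dots+u_N$. Then $\delta(u_*)\le DN$. For $t\ge0$ and $u\in tu_*+\mathfrak a^+$, inequality (12) gives $\psi_n(u)\ge t$ for every $n$.

By (11), there is $C_1\ge1$ such that each $h\in\mathfrak S\cap L$ with $u(h)\in tu_*+\mathfrak a^+$ satisfies $\ell(\Lambda_nh)<C_1e^{-t}$ for every $n$. By properties 1 and 3, the image of this set in $\Gamma\backslash\Gamma L$ has $\mu$-measure at least
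$$c\int_{tu_*+\mathfrak a^+}e^{-\delta(u)}\,du\ge c\,e^{-tDN}.$$
Taking $C_1e^{-t}=\varepsilon$ proves the lemma. ∎

We now prove Theorem 2. For each $n$, choose a real subspace $V_n\subset\mathbb C^{T\times N_t}$ that is minimal among the non-zero $G$-invariant subspaces spanned by vectors of $\Lambda_n$. Replace $\Lambda_n$ by $\Lambda_n\cap V_n$. This can only decrease $\Phi$.

The real span of $G$ is an algebra. It contains every complex multiple of every off-diagonal matrix unit, so it is all of $\mathbb C^{N_t\times N_t}$. Hence $V_n$ consists of the matrices whose columns lie in a fixed subspace of $\mathbb C^T$. Thus $V_n$ is isometrically and $G$-equivariantly isomorphic to $\mathbb C^{T_n\times N_t}$ for some $1\le T_n\le T$.

Apply Fact 1 to $\mathbf J=\prod_n\mathrm{SL}(V_n)$, with integral structure given by the $\Lambda_n$. The resulting group $\mathbf L$ is connected because $G$ is. Its radical is a normal unipotent $\mathbb Q$-subgroup. The vectors of $V_n$ fixed by this radical therefore form a non-zero rational $\mathbf L$-invariant subspace. By minimality, that subspace is $V_n$. This holds for every $n$, so the radical is trivial and $\mathbf L$ is semisimple.

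The set $\{h:\ell(\Lambda_nh)<\varepsilon\text{ for all }n\}$ is open. By the weak convergence in Fact 1, $\liminf_{\tau\to\infty}\Phi(a_\tau,\varepsilon)$ is at least its $\mu$-measure. Lemma 5 completes the proof. ∎

## APPENDIX C
## PROOF OF LEMMA 4

(a) Let $\varphi=\mathbf 1\{\ell<\varepsilon\}$, $p=p(\varepsilon)$ and $w(g)=\mathsf E[\varphi(\Lambda)\varphi(\Lambda g)]$. Independence of the lattices and invariance of the measure give
$$\mathsf E\Phi=p^N,\qquad\mathsf E\Phi^2=\mathsf E_U\big[w(a^{-1}Ua)^N\big].$$
Both $w(g)$ and $p^2$ lie in $[0,p]$. Hence Fact 3 gives
$$|w(g)^N-p^{2N}|\le Np^{N-1}|w(g)-p^2|\le Cp^N\|g\|^{-\kappa}.$$
One entry of $a^{-1}Ua$ equals $(a_{\max}/a_{\min})U_{jk}$ for suitable $j,k$. The variable $|U_{jk}|^2$ has a bounded density, so $\mathsf E|U_{jk}|^{-\kappa}<\infty$. Averaging over $U$ proves the variance bound.

(b) Fix $0<\eta<\frac12$ and put $\zeta(a)=(a_{\min}/a_{\max})^\kappa$. By part (a),
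$$\mathsf E|\Phi-p^N|\le\min\{2p^N,\ C(p^N\zeta(a))^{1/2}\}\le C\varepsilon^{DN(1-\eta)}\zeta(a)^\eta.$$
The second inequality takes the geometric mean with weights $1-2\eta$ and $2\eta$, and uses $p\le C\varepsilon^D$.

Let $\mathcal A_0\subset\mathcal A$ consist of the matrices whose diagonal entries are integer powers of 2. Then $\sum_{a\in\mathcal A_0}\zeta(a)^\eta<\infty$. Consequently
$$\sum_{a\in\mathcal A_0}\ \sum_{\varepsilon\in\{1,\frac12,\frac14,\dots\}}\varepsilon^{-DN(1-2\eta)}\,\big|\Phi(a,\varepsilon)-p(\varepsilon)^N\big|$$
has finite expectation, and is finite almost surely. For almost every tuple of lattices we therefore have $\Phi(a,\varepsilon)\le C\varepsilon^{DN(1-2\eta)}$ for all these pairs $(a,\varepsilon)$, with $C$ depending on the tuple and on $\eta$.

Every $a\in\mathcal A$ is entrywise within a bounded factor of some $a'\in\mathcal A_0$. So $\Phi(a,\varepsilon)\le\Phi(a',C\varepsilon)$. Monotonicity in $\varepsilon$ and the bound $\Phi\le1$ now extend the estimate to all $a\in\mathcal A$ and $\varepsilon>0$. Finally, let $\eta\to0$ along a sequence and use $DN=2N_t\cdot NT$. ∎

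## APPENDIX D
## PROOF OF THEOREM 6

Let $e_n(H)$ be the ML error probability of $\mathcal C_n$ given $H$. For any feedback function,
$$P_e\ge\mathsf E\min_ne_n(H)\ge\mathsf E\prod_ne_n(H).$$
Draw codewords $X_n\in\mathcal C_n$ uniformly, independently of each other and of $H$. The last expectation is at least $Q(1/\sqrt2)^N$ times the probability that every $X_n$ has a close neighbour.

For a positive semidefinite $S$ with eigenvalues $s_j$,
$$\Pr\{\rho\operatorname{tr}(H^HSH)\le1\}\ge c\det(I+\rho S)^{-N_r}. \tag{13}$$
To see this, diagonalize $S$ and require $|H_{jk}|^2\le[N_tN_r(1+\rho s_j)]^{-1}$ for all $j,k$.

Let $r>0$ and let $\rho$ be large. By Lemma 2 with $S=I$, with probability at least $4^{-N}$ every $X_n$ differs from another codeword by some $\Delta_n$ with $\|\Delta_n\|\le1$. The matrix $\sum_n\Delta_n^H\Delta_n$ is bounded and has rank at most $NT$. Applying (13) to it gives $d(r)\le NTN_r$. Letting $r\to0$ shows that $NT\ge N_t$. In particular $N\ge2$.

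To prove (9), put $\beta=1-T/N_t$ and $\sigma=\beta+\dots+\beta^{N-1}$. Take $r$ so small that $r+r/\sigma\le N_t$, and fix $0<g<r/\sigma$. Start from $S_0=\rho^{-(r+g)/N_t}I$. Given $S_{n-1}$, define $t_n>0$ by
$$\det(t_nS_{n-1})=C_02^{-R}.$$
Suppose that $t_nS_{n-1}\preceq I$, which we verify below. By Lemma 2, with conditional probability at least $\frac14$, the codeword $X_n$ differs from another codeword by some $\Delta_n$ with
$$\|\Delta_nS_{n-1}^{-1/2}\|^2\le t_n.$$
In that case, choose an orthogonal projection $\Pi_n$ of rank $T$ whose range contains that of $S_{n-1}^{-1/2}\Delta_n^H$. Set
$$S_n=S_{n-1}^{1/2}(I+t_n\Pi_n)S_{n-1}^{1/2}.$$
Then
$$S_{n-1}+\Delta_n^H\Delta_n\preceq S_n\preceq(1+t_n)S_{n-1},\qquad\det S_n=(1+t_n)^T\det S_{n-1}.$$
The numbers $t_n$ and $\det S_n$ do not depend on the codewords drawn. Induction gives
$$t_n\doteq\rho^{g\beta^{n-1}/N_t},\qquad\det S_n\doteq\rho^{-r-g\beta^n}.$$
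Moreover, $t_nS_{n-1}\preceq\prod_{j=1}^N(1+t_j)\,S_0$. The right side is a scalar matrix of order $\rho^{(g\sigma-r)/N_t}$, which tends to zero. This verifies $t_nS_{n-1}\preceq I$ for large $\rho$.

All $N$ steps succeed with probability at least $4^{-N}$. When they do, $\rho\operatorname{tr}(H^HS_NH)\le1$ implies that every $X_n$ has a close neighbour. Also $\rho S_N\succeq\rho S_0\succeq I$, so $\det(I+\rho S_N)\le(2\rho)^{N_t}\det S_N$. By (13),
$$d(r)\le N_r(N_t-r-g\beta^N).$$
Let $g\uparrow r/\sigma$ and compare with $d^*(r)=N_tN_r-\nu r$. Optimality forces $N_r\beta^N/\sigma\le N_t-1$, which is (9). ∎

## REFERENCES

[1] L. P. Natarajan and B. S. Rajan, "Full-rate, full-diversity, finite feedback space-time schemes with minimum feedback and transmission duration," arXiv:1212.3903, 2012.

[2] D. J. Love and R. W. Heath, Jr., "Limited feedback unitary precoding for spatial multiplexing systems," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

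[3] Y. Wu and A. R. Calderbank, "Code diversity in multiple antenna wireless communication," *IEEE J. Sel. Topics Signal Process.*, vol. 3, 2009.

[4] L. Zheng and D. N. C. Tse, "Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[5] H. El Gamal, G. Caire, and M. O. Damen, "Lattice coding and decoding achieve the optimal diversity-multiplexing tradeoff of MIMO channels," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[6] P. Elia, K. R. Kumar, S. A. Pawar, P. V. Kumar, and H.-F. Lu, "Explicit space-time codes achieving the diversity-multiplexing gain tradeoff," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[7] S. Tavildar and P. Viswanath, "Approximately universal codes over slow-fading channels," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[8] T. T. Kim and M. Skoglund, "Diversity-multiplexing tradeoff in MIMO channels with partial CSIT," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

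[9] E. Domanovitz and U. Erez, "Outage behavior of integer forcing with random unitary pre-processing," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[10] J. Jaldén and P. Elia, "DMT optimality of LR-aided linear decoders for a general class of channels, lattice designs, and system models," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[11] A. Eskin, G. Margulis, and S. Mozes, "Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture," *Ann. of Math.*, vol. 147, 1998.

[12] D. Y. Kleinbock and G. A. Margulis, "Logarithm laws for flows on homogeneous spaces," *Invent. Math.*, vol. 138, 1999.

[13] J. Lahtonen, R. Vehkalahti, H.-F. Lu, C. Hollanti, and E. Viterbo, "On the decay of the determinants of multiuser MIMO lattice codes," in *Proc. IEEE Inf. Theory Workshop*, 2010.

[14] M. Ratner, "Raghunathan's topological conjecture and distributions of unipotent flows," *Duke Math. J.*, vol. 63, 1991.

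[15] N. A. Shah, "Uniformly distributed orbits of certain flows on homogeneous spaces," *Math. Ann.*, vol. 289, pp. 315–334, 1991.

[16] N. A. Shah, "Limit distributions of expanding translates of certain orbits on homogeneous spaces," *Proc. Indian Acad. Sci. (Math. Sci.)*, vol. 106, pp. 105–125, 1996.

[17] A. Borel, *Introduction aux groupes arithmétiques*. Paris: Hermann, 1969.

[18] A. Weil, "Sur quelques résultats de Siegel," *Summa Brasil. Math.*, vol. 1, 1946.

[19] A. K. Lenstra, H. W. Lenstra, Jr., and L. Lovász, "Factoring polynomials with rational coefficients," *Math. Ann.*, vol. 261, 1982.

[20] L. Babai, "On Lovász' lattice reduction and the nearest lattice point problem," *Combinatorica*, vol. 6, 1986.
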